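\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, mathtools}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\newcommand{\tsp}[1]{\operatorname{TSP}(#1)}
\newcommand{\dfj}[1]{\operatorname{DFJ}(#1)}
\newcommand{\fs}[1]{\operatorname{FS}(#1)}
\newcommand{\sall}{\mathcal{S}_\mathrm{all}}

\title{A short proof that some TSP instances require\\ Fibonacci many subtour elimination constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{TSP instances that require Fibonacci many SECs}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Vercesi and Buchanan recently gave asymmetric TSP instances on $n=k+2$ vertices that require at least $F_k\ge\phi^{n-4}$ subtour elimination constraints (SECs), where $F_k$ is the $k$-th Fibonacci number and $\phi$ is the golden ratio. We give a simpler proof. When a cycle cover of their digraph is built vertex by vertex, only two moves are possible. The moves have lengths one and two, which gives the Fibonacci count, and both preserve parity, which rules out a Hamiltonian cycle. The argument finds every cycle cover, so it also shows that the bound $F_k$ is exact, for these instances and for their metric counterparts.
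\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a complete loopless digraph on $n$ vertices with edge costs $c_e$, and let $\tsp{G}$ be the least cost of a tour. Take any subfamily $\mathcal{S}$ of $\sall\coloneqq\{S\subset V \mid 2\le |S|\le n-2\}$. The asymmetric version of the Dantzig-Fulkerson-Johnson (DFJ) model~\cite{dantzig1954}, with subtour elimination constraints (SECs)~\eqref{sec} only for the sets in $\mathcal{S}$, is
\begin{subequations}
\begin{align}
\dfj{G,\mathcal{S}}=\min~ & \sum_{e\in E} c_e x_e \\
\text{s.t.}~ & x(\delta^+(v))=x(\delta^-(v))=1 && \forall v\in V \label{deg}\\
& x(\delta^+(S))\ge 1 && \forall S\in\mathcal{S} \label{sec}\\
& x_e\in\{0,1\} && \forall e\in E. \label{int}
\end{align}
\end{subequations}
We write $\delta^+$ and $\delta^-$ for the sets of leaving and entering edges, and $x(A)$ for $\sum_{e\in A}x_e$. The solutions of~\eqref{deg} and~\eqref{int} are the \emph{cycle covers} of $G$, i.e., the collections of vertex-disjoint cycles that visit all vertices. For undirected $G$, constraints~\eqref{deg} and~\eqref{sec} become $x(\delta(v))=2$ and $x(\delta(S))\ge 2$, where $\delta(S)$ is the cut defined by $S$, and the cycle covers are the 2-factors.

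An integer program in these variables that describes the tours exactly must have exponential size, as shown by Kaibel and Weltge~\cite{kaibel2015}. For one fixed cost vector, however, few SECs are often enough~\cite{pferschy2017}. Vercesi and Buchanan~\cite{vercesi2024,vercesi2026} measure this as follows.

\begin{definition}
Call $\mathcal{S}\subseteq\sall$ sufficient when $\dfj{G,\mathcal{S}}=\tsp{G}$. The instance $G$ requires $R(G)$ SECs, where $R(G)$ is the least size of a sufficient family.
\end{definition}

The main theorem of~\cite{vercesi2026} (their Theorem~3) concerns the Fibonacci-Sum digraph $\fs{k}$. It says that this digraph is non-Hamiltonian, that it can be split into two Hamiltonian subgraphs in $F_k$ ways, and that its 1,2-weighting therefore has $R(G)\ge F_k$. Their proof, which is the only earlier one that we know of, has two separate halves. The first builds a pair of cycles from each composition of $k$ into odd parts and quotes the number of such compositions. The second excludes a Hamiltonian cycle by counting one class of its edges in two ways and obtaining different parities. Their computations on small metric instances also suggested that the bound $F_k$ is tight.

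{\bf Our contributions.} We replace both halves by one observation, Lemma~\ref{moves}: every cycle cover of $\fs{k}$ is assembled from two moves, and neither move changes the parity of the endpoints. Compositions into odd parts and double counting are no longer needed, and no outside result is used. Section~\ref{sec:fib} gives the proof. At no extra cost, it yields $R(G)=F_k$ for both the asymmetric and the metric instances, which confirms the suggested tightness.

The instances themselves are those of~\cite{vercesi2026}. The device of growing two increasing paths one vertex at a time is borrowed from the textbook dynamic program for bitonic tours~\cite[Problem 15-3]{cormen2009}.

\section{Fibonacci Construction}\label{sec:fib}

Fix an even $k\ge 2$ and write $[k]=\{1,\dots,k\}$. The digraph $\fs{k}$ of~\cite{vercesi2026} has the $n=k+2$ vertices $s,1,\dots,k,t$ and three kinds of edges:
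\begin{itemize}
\item the \emph{path} edges $(s,1),(1,2),\dots,(k-1,k),(k,t)$;
\item the \emph{parity} edges $(i,j)$, for $i<j$ in $[k]$ of equal parity;
\item the \emph{back} edges $(i,s)$, for odd $i\in[k]$, and $(t,j)$, for even $j\in[k]$.
\end{itemize}
Its \emph{1,2-ATSP instance} assigns cost one to these edges and cost two to all other ordered pairs. The Fibonacci numbers are given by $F_1=F_2=1$ and $F_j=F_{j-1}+F_{j-2}$. The golden ratio satisfies $\phi^2=\phi+1$, so $F_j\ge\phi^{j-2}$ by induction.

From now on, we treat $t$ as the even number $0$. We will build cycle covers from the following partial solutions.

\begin{definition}
For $v\in[k]$, a $v$-prefix is a pair $(P,Q)$ of vertex-disjoint paths in $\fs{k}$ whose vertices together are $s,t,1,\dots,v$, where $P$ starts with the edge $(s,1)$ and $Q$ starts at $t$ (possibly $Q=(t)$). It is balanced if $P$ and $Q$ end at vertices of opposite parity.
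\end{definition}

Neither path has an edge entering $s$ or $t$, so each visits its numbers in increasing order. Thus, one path (the \emph{leader}) ends at $v$, the other (the \emph{trailer}) ends at some $u<v$, and every $(v+1)$-prefix arises from a unique $v$-prefix by appending $v+1$. For $v<k$, the pair $(v,v+1)$ is always an edge, while $(u,v+1)$ is an edge precisely when $u$ and $v+1$ have equal parity. In other words:
\begin{quote}
\emph{The leader can always take the next vertex. The trailer can take it if and only if the prefix is balanced.}
\end{quote}

\begin{lemma}\label{moves}
For each $v\in[k]$, there are exactly $F_v$ balanced $v$-prefixes. In all of them, $P$ ends at an odd vertex and $Q$ ends at an even vertex.
\end{lemma}

\begin{proof}
The only 1-prefix is $P=(s,1)$, $Q=(t)$. It is balanced, with $P$ ending odd and $Q$ ending even. From a balanced $v$-prefix, there are just two ways to continue to the next balanced prefix.
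\begin{itemize}
\item \emph{Short move.} The trailer takes $v+1$. The ends are now $v$ and $v+1$, so the result is balanced.
\item \emph{Long move.} The leader takes $v+1$. The result is unbalanced, so only the leader can take $v+2$, and this restores the balance.
\end{itemize}
Hence, every balanced prefix is reached from the 1-prefix by a unique sequence of moves. No move changes the parity of the end of either path, which proves the second claim. If $N_v$ is the number of balanced $v$-prefixes, then $N_1=N_2=1$, and sorting by the last move gives $N_v=N_{v-1}+N_{v-2}$ for $v\ge 3$. So, $N_v=F_v$. \qed
\end{proof}

Table~\ref{tab:k6} illustrates the lemma for $v=6$.

\begin{table}[ht]
\centering
\small
\caption{The $F_6=8$ balanced 6-prefixes. Short moves are written 1 and long moves 2.}
\label{tab:k6}
\begin{tabular}{l|l|l}
moves & ~$P$ & ~$Q$ \\ \hline
$1,1,1,1,1$~ & ~$(s,1,3,5)$      & ~$(t,2,4,6)$ \\
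$1,1,1,2$    & ~$(s,1,3)$        & ~$(t,2,4,5,6)$ \\
$1,1,2,1$    & ~$(s,1,3,4,5)$    & ~$(t,2,6)$ \\
$1,2,1,1$    & ~$(s,1,5)$        & ~$(t,2,3,4,6)$ \\
$1,2,2$      & ~$(s,1)$          & ~$(t,2,3,4,5,6)$ \\
$2,1,1,1$    & ~$(s,1,2,3,5)$    & ~$(t,4,6)$ \\
$2,1,2$      & ~$(s,1,2,3)$      & ~$(t,4,5,6)$ \\
$2,2,1$      & ~$(s,1,2,3,4,5)$~ & ~$(t,6)$
\end{tabular}
\end{table}

To pass from cycle covers to SECs, we use the next proposition, which holds in both the directed and the undirected model. Its lower bound is the cheap-set argument of Vercesi and Buchanan~\cite{vercesi2024,vercesi2026}; we include the proof for completeness.

\begin{proposition}\label{count}
Suppose that every cycle cover of $G$ costing less than $\tsp{G}$ has two cycles, and that these covers give $m$ distinct vertex bipartitions. Then $R(G)=m$.
\end{proposition}

\begin{proof}
Tours satisfy all SECs, so $\mathcal{S}$ is sufficient if and only if each of these covers violates an SEC from $\mathcal{S}$. A cover with cycles on $S$ and $\bar S$ violates the SECs for $S,\bar S\in\sall$ and no others, because every other set in $\sall$ splits one of its cycles. So, $\mathcal{S}$ is sufficient if and only if it contains a side of each of the $m$ bipartitions. Distinct bipartitions have no side in common. \qed
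\end{proof}

The main theorem of~\cite{vercesi2026} now follows, with equality in place of its lower bound.

\begin{theorem}\label{mainthm}
Let $k\ge 2$ be even. Then $\fs{k}$ has no Hamiltonian cycle, and it has exactly $F_k$ vertex bipartitions $\{S,\bar S\}$, with $s\in S$, in which both sides induce Hamiltonian subgraphs. Its 1,2-ATSP instance requires exactly $F_k\ge\phi^{n-4}$ SECs.
\end{theorem}

\begin{proof}
Take any cycle cover of $\fs{k}$, and delete its edges into $s$ and $t$. Edges within $[k]$ point upward, so no cycle survives, and what remains is a $k$-prefix $(P,Q)$. The deleted edge into $s$ left an odd vertex, and the one into $t$ left the even vertex $k$, so this prefix is balanced. By Lemma~\ref{moves}, it is $P$ that ends at the odd vertex and $Q$ that ends at $k$. The deleted edges therefore close $P$ and $Q$ into two separate cycles. In particular, $\fs{k}$ is non-Hamiltonian.

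Conversely, in each of the $F_k$ balanced $k$-prefixes, $P$ ends at an odd vertex and so $Q$ ends at $k$; a back edge and $(k,t)$ close them into two cycles. Increasing paths are determined by their vertex sets, so the $F_k$ cycle covers give $F_k$ distinct bipartitions. There are no others, as a bipartition with Hamiltonian sides yields a cycle cover.

In the 1,2-ATSP instance, the cycle covers of $\fs{k}$ cost $n$ and all others cost at least $n+1$. The tour $(s,1,\dots,k,t,s)$ costs $n+1$, so it is optimal. By Proposition~\ref{count}, the instance requires exactly $F_k\ge\phi^{k-2}=\phi^{n-4}$ SECs. \qed
\end{proof}

Vercesi and Buchanan obtain a metric instance $G$ from $\fs{k}$ by splitting vertices, in the manner of Jonker and Volgenant~\cite{jonker1983}. It has vertices $v$ and $v'$ for each vertex $v$ of $\fs{k}$. The edges $\{v,v'\}$ cost one, the edges $\{u',v\}$ with $(u,v)$ in $\fs{k}$ cost two, and all remaining edges cost three. Since we now know all cycle covers of $\fs{k}$, their reduction gives an exact value here too.

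\begin{corollary}\label{cor}
For even $k\ge 2$, the instance $G$ on $n=2(k+2)$ vertices is metric and requires exactly $F_k\ge\phi^{n/2-4}$ SECs.
\end{corollary}

\begin{proof}
The cost-1 edges form a perfect matching, so any two sides of a triangle cost at least three in total, and $G$ is metric. A 2-factor has $n$ edges, of which at most $n/2$ cost one. It thus costs at least $\frac32 n$, with equality precisely when it consists of all edges $\{v,v'\}$ and a perfect matching of cost-2 edges. Contracting the edges $\{v,v'\}$ matches these 2-factors one-to-one with the cycle covers of $\fs{k}$, cycle by cycle. By the proof of Theorem~\ref{mainthm}, each has two cycles, and they give $F_k$ distinct bipartitions. The tour $(s,s',1,1',\dots,k,k',t,t',s)$ costs $\frac32 n+1$ and is therefore optimal. Now apply Proposition~\ref{count}. \qed
\end{proof}

\section{Conclusion and Future Work}

The Fibonacci count and the non-Hamiltonicity of $\fs{k}$ have a common cause: its cycle covers are generated by two parity-preserving moves, of lengths one and two. This gives a short proof of the main theorem of~\cite{vercesi2026} and determines the number of required SECs exactly.

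Vercesi and Buchanan ask whether asymmetric instances can require more than order $\phi^n$ SECs. We leave this open. Theorem~\ref{mainthm} shows that a faster rate cannot come from a sharper analysis of the Fibonacci instances. One could instead try digraphs whose cycle covers are grown from three or more increasing paths.

\end{document}
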